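\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}\newcommand{\e}{\mathrm e}
\newcommand{\D}{\mathrm D}\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}\newcommand{\bC}{\mathbf C}
\newcommand{\sE}{\mathsf E}\newcommand{\sR}{\mathsf R}
\newcommand{\sB}{\mathsf B}\newcommand{\sL}{\mathsf L}
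\newcommand{\sC}{\mathsf C}\newcommand{\fD}{\mathfrak D}
\newcommand{\bbA}{\mathbb A}\newcommand{\bbL}{\mathbb L}
\newcommand{\eff}{\mathrm{eff}}\newcommand{\LB}{\lambda_{\mathrm{Bz}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1}}\ }

\title{The closure of mass-action gradient systems\\
under coarse-graining via EDP-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reaction network with mass-action kinetics and detailed balance is a
gradient flow of the Boltzmann entropy with a dissipation potential of cosh
type. We determine which finite-dimensional gradient systems arise from such
networks as limits in the sense of the Energy-Dissipation Principle (EDP),
when the networks, their rates and the affine coarse-graining maps may vary
freely. A gradient system with a $\mathrm C^1$ energy and a continuous dual
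dissipation potential is such a limit if and only if the energy is convex,
the dissipation potential $\sR(q,\cdot)$ is even, and
$s\mapsto\sR(q,\sqrt s\,v)$ is concave. The last condition is the
thermodynamic uncertainty relation, imposed at every force.

Each of these systems is reached, with tilting and with convergence of
solutions, by mass-conserving networks that use only reactions
$A\rightleftharpoons B$ and $A+B\rightleftharpoons C$. The limits include all
quadratic dissipation potentials and viscoplastic threshold laws. The same
construction determines the closure of the set of current large-deviation
functions of finite Markov processes with given affinities.
\end{abstract}

\section{Introduction}

Let $I$ species with concentrations $c=(c_i)$ undergo finitely many
reversible reactions $\alpha^r\rightleftharpoons\beta^r$, where
$\alpha^r,\beta^r\in\N_0^I$. Under mass-action kinetics and detailed balance
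with respect to a positive vector $w$, the reaction-rate equation is
\begin{equation}\label{eq:RRE}
 \dot c=\sum_r\kappa_r\big(w^{\gamma^r/2}c^{\alpha^r}
 -w^{-\gamma^r/2}c^{\beta^r}\big)\gamma^r,
 \qquad\gamma^r=\beta^r-\alpha^r,\quad\kappa_r>0 .
\end{equation}
It is the gradient-flow equation $\dot c=\D_\Xi\cR^*(c,-\D\cE(c))$ for
\begin{equation}\label{eq:cosh}
 \cE(c)=\sum_i w_i\,\LB(c_i/w_i),\qquad
 \cR^*(c,\Xi)=\sum_r\kappa_r\sqrt{c^{\alpha^r+\beta^r}}\,
 \sC^*(\gamma^r\cdot\Xi),
\end{equation}
with $\LB(z)=z\log z-z+1$ and $\sC^*(z)=4\cosh(z/2)-4$. The same equation
has other gradient structures, such as the quadratic ones of
\cite{Maa11,Mie11}. The \emph{cosh structure} \eqref{eq:cosh} is the one that
describes the large deviations of the underlying particle system
\cite{MPR14,MPPR17}.

When a network has many species and several time scales, one wants an
effective gradient system for a few observables $q=Mc$. EDP-convergence
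\cite{LMPR17,DFM19,MMP21} provides it by taking $\Gamma$-limits of the energy
and of the dissipation functional
$\int_0^T(\cR(c,\dot c)+\cR^*(c,-\D\cE(c)))\dd t$. Mielke and Stephan
\cite{MS20} did this for linear networks with fast and slow reactions. They
found a cosh structure again and expected this stability to persist in more
general situations. For nonlinear fast-slow networks, Mielke, Peletier and
Stephan \cite{MPS21} showed that the effective energy need not be of
Boltzmann type, while the dual dissipation potential remains a sum of cosh
terms. A linear reaction-diffusion system is treated in \cite{Ste21}. The
eliminations of short-lived species in \cite{LMPR17,PS23,Mie23} also produce
cosh terms, with coefficients that may depend on the state or on a tilt of
the energy. On the other hand, the turnover statistics of an enzyme are known
not to be Poissonian \cite{SHN09}, which suggests that other potentials must
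occur.

Each of these works computes the limit of a given family of networks. We ask
for the set of all limits: \emph{which gradient systems are coarse-grained
chemistry?} The question is analogous to the closure problems that
Camar-Eddine and Seppecher \cite{CS02,CS03} solved for diffusion and
elasticity functionals.\medskip

The answer is Theorem~\ref{thm:main}. Let $U\subset\R^n$ be open and convex,
let $\sE\in\mathrm C^1(U)$, and let $\sR$ be a dissipation potential whose
dual $\sR^*$ is continuous. Then $(U,\sE,\sR)$ is an EDP-limit of systems
\eqref{eq:cosh} if and only if
\begin{equation}\label{eq:conditions}
 \sE\text{ is convex},\qquad\sR(q,-v)=\sR(q,v),\qquad
 s\mapsto\sR(q,\sqrt s\,v)\text{ is concave}.
\end{equation}
Necessity holds for arbitrary sequences of networks and affine
coarse-graining maps. For sufficiency we need only mass-conserving networks
with reactions $A\rightleftharpoons B$ and $A+B\rightleftharpoons C$, and we
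obtain EDP-convergence with tilting. Thus the cosh form is not stable under
general coarse-graining, and \eqref{eq:conditions} is exactly the part of it
that survives. For instance, the quadratic structures of \cite{Maa11,Mie11}
are limits of cosh structures, and $\sR(v)=|v|^p/p$ with $p>1$ occurs if and
only if $p\le2$.

The third condition in \eqref{eq:conditions} has a physical meaning. For
smooth potentials it reads
\begin{equation}\label{eq:TUR}
 (\xi\cdot v)\,\D^2_\xi\sR^*(q,\xi)\ \ge\ v\otimes v
 \qquad\text{for }v=\D_\xi\sR^*(q,\xi).
\end{equation}
This is the thermodynamic uncertainty relation of Barato and Seifert
\cite{BS15}, in the matrix form of \cite{Dec19}, at the force $\xi$. For
Markov jump processes it follows from a parabolic bound on the rate function,
proposed in \cite{PBS16} and proved by Gingrich, Horowitz, Perunov and
England \cite{GHPE16}. Our proof of necessity adapts their idea of rescaling
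currents at fixed density. The main contribution of this paper is the
converse: apart from convexity and time-reversal symmetry, there is no other
constraint. A corresponding statement for the current fluctuations of Markov
processes is Theorem~\ref{thm:currents}. Universality results for reaction
networks are known for stationary distributions \cite{COAW20} and, without
detailed balance, for vector fields \cite{DQOP24}. They do not concern the
dissipation potential.

Section~\ref{se:GS} fixes the setting. In Section~\ref{se:enzymes} we study
enzymes, that is, molecules with finitely many states that bind and convert
$n$ kinds of monomers. The effective dissipation of an enzyme is a Perron
eigenvalue, and we show that these eigenvalues approximate every potential
allowed by \eqref{eq:conditions}. The enzyme has three parts: long cycles
that give quadratic potentials, a switch that takes their maximum, and
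binding sites that measure the state and the tilt. In Section~\ref{se:main}
we state the main theorem, add a buffer that produces the energy, and prove
the $\Gamma$-convergence. The analysis is local in $U$, and the number of
species tends to infinity along the approximating sequence.

\section{Gradient structures for reaction networks}\label{se:GS}

\subsection{Chemical gradient systems}

A \emph{chemical gradient system} is a quadruple $(\bC,\cE,\cR,M)$ of the
following kind. The state space is a stoichiometric class
$\bC=(c_0+\operatorname{span}\{\gamma^r\})\cap[0,\infty)^I$ with $c_0>0$. The
energy $\cE$ is given by \eqref{eq:cosh} up to an additive constant,
$\cR(c,\cdot)$ is the Legendre transform of $\cR^*(c,\cdot)$ from
\eqref{eq:cosh}, and $M:\R^I\to\R^n$ is affine with linear part $M'$. The
system is \emph{elementary} if every reaction has the form
$A\rightleftharpoons B$ or $A+B\rightleftharpoons C$, and the species have
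positive masses such that every reaction conserves mass.

For $\eta\in\R^n$ the tilted energy is $\cE(c)-\eta\cdot Mc$. With $\cR$
unchanged, it generates the forward and backward reaction rates
\[
 j_r^+=\kappa_r\,w^{\gamma^r/2}\,\e^{\eta\cdot M'\gamma^r/2}\,c^{\alpha^r},
 \qquad
 j_r^-=\kappa_r\,w^{-\gamma^r/2}\,\e^{-\eta\cdot M'\gamma^r/2}\,c^{\beta^r}.
\]
The slope term $\cR^*(c,M'^\top\eta-\D\cE(c))$ extends continuously to $\bC$
as $\cS^\eta(c)=2\sum_r\big((j_r^+)^{1/2}-(j_r^-)^{1/2}\big)^2$. As in
\cite{Mie23}, we use the \emph{B-function}
\begin{equation}\label{eq:Bfun}
 \cB^\eta(c,\Xi)=\cR^*(c,\Xi)-\cS^\eta(c)
 =\sum_r\Big(4\sqrt{j_r^+j_r^-}\,\cosh\frac{\gamma^r\cdot\Xi}2
 -2j_r^+-2j_r^-\Big).
\end{equation}
Let $\sC$ be the Legendre transform of $\sC^*$, and put
$\sC(J|a)=a\,\sC(J/a)\le J^2/(2a)$ for $a>0$. The Fenchel inequality gives,
for $c>0$ and all fluxes $J_r\in\R$,
\begin{equation}\label{eq:flux}
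 \cR\Big(c,\sum_rJ_r\gamma^r\Big)
 \le\sum_r\sC\Big(J_r\,\Big|\sqrt{j_r^+j_r^-}\Big).
\end{equation}
For an absolutely continuous curve $c:[0,T]\to\bC$ the dissipation functional
is
\[
 \fD^\eta(c)=\int_0^T\big(\cR(c,\dot c)+\cS^\eta(c)\big)\dd t .
\]
It equals $\infty$ on all other continuous curves. We omit the superscript
when $\eta=0$.

\subsection{EDP-convergence along coarse-graining maps}

A \emph{macroscopic gradient system} $(U,\sE,\sR)$ consists of a nonempty
open convex set $U\subset\R^n$, an energy $\sE\in\mathrm C^1(U)$, and the
Legendre transform $\sR(q,\cdot)$ of a continuous function
$\sR^*:U\times\R^n\to[0,\infty)$ that is convex in $\xi$ with $\sR^*(q,0)=0$.
The value $\sR=\infty$ is allowed, so conservation laws and other constraints
on the velocity are included. The gradient-flow equation is
\begin{equation}\label{eq:GF}
 \dot q\in\partial_\xi\sR^*(q,-\D\sE(q)).
\end{equation}
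We set
\begin{align*}
 \sB^\eta(q,\xi)&=\sR^*(q,\xi)-\sR^*(q,\eta-\D\sE(q)),\\
 \sL^\eta(q,v)&=\sR(q,v)+\sR^*(q,\eta-\D\sE(q))
 =\sup_\xi\big(\xi\cdot v-\sB^\eta(q,\xi)\big).
\end{align*}
Finally, $\fD^\eta_\eff(q)=\int_0^T\sL^\eta(q,\dot q)\dd t$ if $q$ is
absolutely continuous, and $\fD^\eta_\eff(q)=\infty$ otherwise.

The state spaces of different networks are unrelated. We therefore compare
their states through the coarse-graining maps. Apart from this and the choice
of topology, the next definition is that of \cite{MMP21,MS20}.

\begin{defi}[EDP-convergence]\label{def:EDP}
Chemical gradient systems $(\bC_k,\cE_k,\cR_k,M_k)$ \emph{EDP-converge} to
$(U,\sE,\sR)$ if the following holds with $\eta=0$.
\begin{itemize}
\item[(E)] Let $q\in U$. If $c_k\in\bC_k$ and $M_kc_k\to q$, then
 $\liminf\cE_k(c_k)\ge\sE(q)$. There is such a sequence with
 $\cE_k(c_k)\to\sE(q)$.
\item[(D)] Let $T>0$ and $q\in\mathrm C([0,T];U)$. If
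 $c_k\in\mathrm C([0,T];\bC_k)$ and $M_kc_k\to q$ uniformly, then
 $\liminf\fD_k^\eta(c_k)\ge\fD^\eta_\eff(q)$. There is such a sequence with
 $\fD_k^\eta(c_k)\to\fD^\eta_\eff(q)$.
\end{itemize}
They EDP-converge \emph{with tilting} if, in addition, (D) holds for every
$\eta\in\R^n$.
\end{defi}

\subsection{Admissible dissipation potentials}

The following lemma is proved in Appendix~\ref{se:app}.

\begin{lem}\label{le:adm}
Let $\Psi:\R^n\to[0,\infty)$ be convex with $\Psi(0)=0$, and let $R=\Psi^*$.
The following are equivalent.
\begin{itemize}
\item[(a)] $R$ is even, and $s\mapsto R(\sqrt s\,v)\in[0,\infty]$ is concave
 on $[0,\infty)$ for every $v$.
\item[(b)] For every $\xi_0$ there is $v\in\R^n$ such that
\begin{equation}\label{eq:adm}
 \Psi(\xi)-\Psi(\xi_0)\ge\lambda\,v\cdot\xi-\tfrac12(1+\lambda^2)\,v\cdot\xi_0
 \qquad\text{for all }\xi\in\R^n,\ \lambda\in\R .
\end{equation}
\item[(c)] $\Psi$ is a supremum of functions
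 $\xi\mapsto\frac12(h\cdot\xi)^2-\beta$ with $h\in\R^n$ and $\beta\in\R$.
\end{itemize}
For $\Psi\in\mathrm C^2$ they are also equivalent to
\begin{itemize}
\item[(d)] $\Psi$ is even, and
 $(\xi\cdot\D\Psi(\xi))\,\D^2\Psi(\xi)\ge\D\Psi(\xi)\otimes\D\Psi(\xi)$ for
 all $\xi$.
\end{itemize}
\end{lem}

We call such a function $\Psi$ \emph{admissible}. By (b), admissibility is
preserved under sums, nonnegative multiples and composition with linear maps.
It is also preserved under finite pointwise limits. Indeed, the choice
$\lambda=1$ shows $v\in\partial\Psi(\xi_0)$, so these vectors stay bounded
along the sequence. Since $\sC'(J)/J=2\operatorname{arsinh}(J/2)/J$ decreases
for $J>0$, the function $\sC^*$ satisfies (a). Hence every potential
$\cR^*(c,\cdot)$ in \eqref{eq:cosh} is admissible.

\section{Enzymes and their effective dissipation}\label{se:enzymes}

\subsection{The cell problem for a Markov network}

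A \emph{Markov network} is a finite connected simple graph $\cY$ with jump
rates $a_{yz}>0$ and labels $g_{yz}=-g_{zy}\in\R^n$ for all neighbours $y,z$.
It has \emph{affinity} $f\in\R^n$ if there are numbers $\pi_y>0$ with
\begin{equation}\label{eq:affinity}
 \pi_ya_{yz}=\pi_za_{zy}\,\e^{f\cdot g_{yz}} .
\end{equation}
For $\xi,t\in\R^n$ define matrices whose entries for neighbours $y,z$ and on
the diagonal are
\[
 \bbA(\xi)_{yz}=\sqrt{a_{yz}a_{zy}}\,\e^{g_{yz}\cdot\xi/2},\qquad
 \bbL(t)_{yz}=a_{yz}\e^{g_{yz}\cdot t},\qquad
 \bbA(\xi)_{yy}=\bbL(t)_{yy}=-\sum_za_{yz},
\]
all other entries being zero. Let $\Lambda(\xi)$ be \emph{twice} the Perron
eigenvalue of $\bbA(\xi)$. By \eqref{eq:affinity}, conjugation with
$\operatorname{diag}(\sqrt{\pi_y})$ turns $\bbL(t)$ into $\bbA(f+2t)$. Thus
\begin{equation}\label{eq:SCGF}
 G(t):=\tfrac12\Lambda(f+2t)\quad\text{is the Perron eigenvalue of }\bbL(t),
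\end{equation}
and in particular $\Lambda(f)=0$.

Let $u^+$ and $u^-$ be the positive right and left eigenvectors of
$\bbA(\xi)$, normalized by $\sum_yu_y^+=\sum_yu_y^+u_y^-=1$. Put
\[
 p_y(\xi)=u_y^+u_y^-,\qquad\zeta_y(\xi)=\log(u_y^+/u_y^-).
\]
The Perron eigenvalue is simple, so $\Lambda$, $p$ and $\zeta$ depend
smoothly on $\xi$ and on the rates. For a probability vector $p$ on $\cY$ and
$\zeta\in\R^\cY$ define
\begin{equation}\label{eq:H}
 H(a;p,\xi,\zeta)=\sum_{\{y,z\}}\Big(4\,\mathsf m_{yz}\cosh\frac{\Delta_{yz}}2
 -2a_{yz}p_y-2a_{zy}p_z\Big).
\end{equation}
Here the sum runs over the edges, $\mathsf m_{yz}=(a_{yz}p_ya_{zy}p_z)^{1/2}$
and $\Delta_{yz}=g_{yz}\cdot\xi+\zeta_z-\zeta_y$. The next lemma solves the
sup-inf problem of \cite{Mie23} for $H$ by the classical Doob transform.

\begin{lem}[Cell problem]\label{le:cell}
\textup{(a)} For every probability vector $p$ we have
$H(a;p,\xi,\zeta(\xi))\le\Lambda(\xi)$, with equality for $p=p(\xi)$.

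\textup{(b)} For $p=p(\xi)$ and $\zeta=\zeta(\xi)$, the fluxes
$J_{yz}=\mathsf m_{yz}(\sC^*)'(\Delta_{yz})$ satisfy $\sum_zJ_{yz}=0$ for all
$y$, $\sum_{\{y,z\}}J_{yz}g_{yz}=\D\Lambda(\xi)$, and
\begin{equation}\label{eq:cellcost}
 \sum_{\{y,z\}}\Big(\sC(J_{yz}|\mathsf m_{yz})
 +2\big(\sqrt{a_{yz}p_y}-\sqrt{a_{zy}p_z}\big)^2\Big)
 =\xi\cdot\D\Lambda(\xi)-\Lambda(\xi).
\end{equation}

\textup{(c)} The function $\Lambda-\Lambda(0)$ is admissible.
\end{lem}

\begin{proof}
(a) Write $p_y=s_yu_y^+u_y^-$. The off-diagonal entries of $\bbA$ are
nonnegative, so
\[
 H(a;p,\xi,\zeta(\xi))=2\sum_{y,z}\sqrt{s_ys_z}\,u_y^-\bbA_{yz}u_z^+
 \le\sum_{y,z}(s_y+s_z)\,u_y^-\bbA_{yz}u_z^+=\Lambda(\xi).
\]
Equality holds for $s\equiv1$.

(b) We have $J_{yz}=u_y^-\bbA_{yz}u_z^+-u_z^-\bbA_{zy}u_y^+$, and the two
eigenvalue equations give $\sum_zJ_{yz}=0$. Moreover,
$\sum_{\{y,z\}}J_{yz}g_{yz}=2\sum_{y,z}u_y^-(\D_\xi\bbA_{yz})u_z^+
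=\D\Lambda(\xi)$. Consequently,
\begin{equation}\label{eq:JDelta}
 \sum_{\{y,z\}}J_{yz}\,(g_{yz}\cdot\xi'+\zeta'_z-\zeta'_y)
 =\xi'\cdot\D\Lambda(\xi)\qquad\text{for all }\xi',\zeta'.
\end{equation}
Now \eqref{eq:cellcost} follows from (a) and the Fenchel equality
$\sC(J|\mathsf m)=J\Delta-\mathsf m\,\sC^*(\Delta)$ on each edge.

(c) Let $p,\mathsf m,J,\Delta^0$ belong to $\xi_0$, let $\Delta$ belong to
$\xi$ and $\zeta(\xi)$, and put $v=\D\Lambda(\xi_0)$. We use (a), then
\eqref{eq:adm} for $\sC^*$, and then \eqref{eq:JDelta}:
\begin{align*}
 \Lambda(\xi)-\Lambda(\xi_0)
 &\ge\sum_{\{y,z\}}\mathsf m_{yz}
 \big(\sC^*(\Delta_{yz})-\sC^*(\Delta^0_{yz})\big)\\
 &\ge\sum_{\{y,z\}}J_{yz}\big(\lambda\Delta_{yz}
 -\tfrac12(1+\lambda^2)\Delta^0_{yz}\big)
 =\lambda\,v\cdot\xi-\tfrac12(1+\lambda^2)\,v\cdot\xi_0 .
\end{align*}
The case $\lambda=1$ shows that $\Lambda$ is convex, and the case
$\lambda=0$, $\xi_0=0$ shows $\Lambda\ge\Lambda(0)$. So
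Lemma~\ref{le:adm}(b) applies.
\end{proof}

\subsection{Enzymes}

We consider monomers $X_1,\dots,X_n$ and a solvent $X_0$. An \emph{enzyme} is
a finite connected simple graph $\cY$ of species $Y_y$, with compositions
$m_y\in\N_0^n$, weights $w_y>0$ and edge coefficients
$\kappa_{yz}=\kappa_{zy}>0$. Each edge, suitably oriented, has one of the
following types, where $1\le i\le n$:
\[
\begin{array}{llcccc}
 \text{type}&\text{reaction}&m_z-m_y&g_{yz}&\chi_{yz}&\chi_{zy}\\ \hline
 \text{isomerization}&Y_y\rightleftharpoons Y_z&0&0&1&1\\
 \text{binding}&Y_y+X_i\rightleftharpoons Y_z&e_i&0&\e^{\mu_i}&1\\
 \text{conversion}&Y_y+X_0\rightleftharpoons Y_z&e_i&e_i&
 \e^{\eta_i/2}&\e^{-\eta_i/2}
\end{array}
\]
The vector $m_y$ counts the monomers bound in $Y_y$. A conversion turns a
solvent molecule into a bound monomer, and $g_{yz}$ records the change in the
total number of monomers. The enzyme is \emph{full} if the sums of $g$ along
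closed paths span $\R^n$.

At frozen chemical potentials $\mu$ of the monomers and at tilt $\eta$, the
enzyme is a Markov network with rates
\begin{equation}\label{eq:rates}
 a_{yz}(\theta)=\kappa_{yz}\sqrt{w_z/w_y}\;\chi_{yz}(\theta),
 \qquad\theta=(\mu,\eta)\in\R^{2n}.
\end{equation}
For each of the three types one checks that
\begin{equation}\label{eq:chi}
 \e^{\mu\cdot m_y}\chi_{yz}=\e^{\mu\cdot m_z}\chi_{zy}\,\e^{f\cdot g_{yz}}
 \qquad\text{with }f=f(\theta):=\eta-\mu .
\end{equation}
Hence the network has affinity $f(\theta)$, with $\pi_y=w_y\e^{\mu\cdot m_y}$.
We write $\Lambda(\theta,\xi)$, $p(\theta,\xi)$ and $\zeta(\theta,\xi)$ for
the solution of its cell problem.

\subsection{Approximation of admissible potentials}

\begin{thm}[Universality of enzymes]\label{thm:enzyme}
Let $\Theta\subset\R^{2n}$ be a compact cube. Let
$\Psi:\Theta\times\R^n\to[0,\infty)$ be continuous, with $\Psi(\theta,\cdot)$
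admissible for every $\theta$. For all $B,\delta>0$ there is a full enzyme
such that
\[
 \big|\Lambda(\theta,\xi)-\Psi(\theta,\xi)+\Psi(\theta,f(\theta))\big|
 \le\delta\qquad\text{for }\theta\in\Theta,\ |\xi|\le B .
\]
\end{thm}

\begin{proof}
We may assume $|f(\theta)|\le B$ on $\Theta$, and it suffices to reach the
accuracy $7\delta$. All estimates below are for $\theta\in\Theta$ and
$|\xi|\le B$.

\step{Step 1. A finite maximum.}
For $h\in\R^n$ let
$\beta(h,\theta)=\max_{|\xi|\le B}\big(\frac12(h\cdot\xi)^2
-\Psi(\theta,\xi)\big)$. This function is continuous, and
$\frac12(h\cdot\xi)^2-\beta(h,\theta)\le\Psi(\theta,\xi)$. By
Lemma~\ref{le:adm}(c), for each $(\theta,\xi)$ some $h$ satisfies
\[
 \tfrac12(h\cdot\xi)^2-\beta(h,\theta)>\Psi(\theta,\xi)-\delta .
\]
This condition is open in $(h,\theta,\xi)$. By compactness, finitely many
vectors $h_1,\dots,h_L$ suffice, and by density we may take
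$h_l=\sqrt{\alpha_l}\,\gamma_l$ with $\alpha_l>0$ and
$\gamma_l\in\Z^n\setminus\{0\}$. We include $e_1,\dots,e_n$ among the
$\gamma_l$. Put $\beta_l(\theta)=\beta(h_l,\theta)$ and
\[
 \psi_l(\xi)=\alpha_lN^2\,\sC^*(\gamma_l\cdot\xi/N),\qquad
 \widetilde\Psi(\theta,\xi)=\max_l\big(\psi_l(\xi)-\beta_l(\theta)\big).
\]
Since $\sC^*(z)=z^2/2+O(z^4)$, we can fix an integer $N>2\max_l|\gamma_l|_1$
such that $|\widetilde\Psi-\Psi|\le2\delta$.

\step{Step 2. The graph.}
For each $l$ we build a ring with vertex set $\Z/N\Z$. Let $D=|\gamma_l|_1$
and $\one=(1,\dots,1)$. The first $D$ edges of the ring are conversions,
along which the composition follows a lattice path from $D\one$ to
$D\one+\gamma_l$. The next $D$ edges are bindings, along which it retraces
this path. The remaining edges are isomerizations. The labels sum to
$\gamma_l$ around the ring, so there is a function $d_l:\Z/N\Z\to\R^n$ with
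\begin{equation}\label{eq:gauge}
 g_{\nu,\nu+1}=\gamma_l/N+d_l(\nu+1)-d_l(\nu).
\end{equation}

Let $\cY=(\Z/N\Z)^L\times\{1,\dots,L\}$. The composition of a state $(\nu,l)$
is the sum of the compositions of the $L$ ring positions
$\nu_1,\dots,\nu_L$. This state is joined to $(\nu\pm e_l,l)$ by the
corresponding edges of ring $l$, and to each $(\nu,l')$ with $l'\ne l$ by an
isomerization. Thus the index $l$ is a switch that selects the active ring.
The graph is connected, and the sums of $g$ along closed paths span $\R^n$.

\step{Step 3. Rates that depend freely on $\theta$.}
With $f=f(\theta)$, define positive continuous functions of $\theta$ by
\[
 2\varrho_l=\widetilde\Psi(\theta,f)-\psi_l(f)+\beta_l(\theta)+\delta/L,
 \qquad\tau=\Big(\sum_l1/\varrho_l\Big)^{-1}.
\]
Then $2\tau\le\min_l2\varrho_l=\delta/L$. We give $\cY$ the rates
\[
 a^\circ_{(\nu,l),(\nu\pm e_l,l)}=\alpha_lN^2\,\e^{\pm f\cdot\gamma_l/(2N)},
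 \qquad a^\circ_{(\nu,l),(\nu,l')}=\tau\varrho_l/\varrho_{l'} .
\]
Let $d(\nu)=\sum_ld_l(\nu_l)$. By \eqref{eq:gauge}, relation
\eqref{eq:affinity} holds with
$\pi_{(\nu,l)}=\varrho_l^{-2}\e^{-f\cdot d(\nu)}$.

Denote the matrix of this network by $\bbA^\circ$, and twice its Perron
eigenvalue by $\Lambda^\circ$. The total switching rate out of $(\nu,l)$ is
$\varrho_l-\tau$. Using \eqref{eq:gauge} again, we see that
$2\bbA^\circ(\xi)$ maps the vector with entries $v_l\,\e^{-\xi\cdot d(\nu)/2}$
to the vector with entries $(\mathbb Tv)_l\,\e^{-\xi\cdot d(\nu)/2}$, where
\[
 \mathbb T=\operatorname{diag}\big(\psi_l(\xi)-\psi_l(f)-2\varrho_l\big)
 +2\tau\,\one\otimes\one\in\R^{L\times L}.
\]
The Perron vector of $\mathbb T$ thus yields a positive eigenvector of
$\bbA^\circ(\xi)$. So $\Lambda^\circ(\theta,\xi)$ is the largest eigenvalue
of the symmetric matrix $\mathbb T$. The largest entry of the first summand
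is $\widetilde\Psi(\theta,\xi)-\widetilde\Psi(\theta,f)-\delta/L$. The second
summand is positive semidefinite with norm $2\tau L\le\delta$. With Step~1 we
obtain
\begin{equation}\label{eq:5delta}
 \big|\Lambda^\circ(\theta,\xi)-\Psi(\theta,\xi)+\Psi(\theta,f)\big|
 \le5\delta .
\end{equation}

\step{Step 4. Binding sites that measure $\theta$.}
The rates $a^\circ$ need not have the form \eqref{eq:rates}. Put
$\hat a_{yz}=a^\circ_{yz}/\chi_{yz}$ and
$\hat w_y=\pi_y\e^{-\mu\cdot m_y}$. These are positive continuous functions
of $\theta$, and \eqref{eq:chi} gives
$\hat w_y\hat a_{yz}=\hat w_z\hat a_{zy}$. Let
$\sigma(\theta)_i=\e^{\theta_i}/(1+\e^{\theta_i})$, and choose a continuous
map $P:[0,1]^{2n}\to\Theta$ with $P(\sigma(\theta))=\theta$ on $\Theta$.

For $S\in\N$ and $\Omega>0$ we define an enzyme with states $(y,s)$, where
$y\in\cY$ and $s=(s',s'')\in\{0,\dots,S\}^n\times\{0,\dots,S\}^n$. With
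$\theta_s=P(s/S)$, the compositions and weights are
\[
 m_{(y,s)}=m_y+s'+s'',\qquad
 w_{(y,s)}=\hat w_y(\theta_s)\prod_{i=1}^{2n}\binom S{s_i}.
\]
For neighbours $y,z$ we join $(y,s)$ to $(z,s)$ by an edge of the same type,
with coefficient $(\hat a_{yz}(\theta_s)\hat a_{zy}(\theta_s))^{1/2}$. By
\eqref{eq:rates}, its rate is $\hat a_{yz}(\theta_s)\chi_{yz}(\theta)$. We
also join $(y,s)$ to $(y,s+e_i)$, with coefficient $\Omega$, by a binding if
$i\le n$ and by a conversion if $i>n$. This is a full enzyme, and none of its
data depend on $\theta$.

\step{Step 5. Averaging over the binding sites.}
Put $t=(\xi-f)/2$. On the edges that change $s$, the label $g$ is the
increment of $s''$. Conjugation with $\operatorname{diag}(\e^{t\cdot s''})$
therefore turns $\bbL(t)$ into $\Omega\bbL^F+\bbL^S$, where $\bbL^S$ collects
the edges that change $y$ and $\bbL^F$ is a Markov generator that changes
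only $s$. For fixed $y$, the generator $\bbL^F$ is irreducible and reversible
with respect to the probability vector
$\rho_y(s)\propto w_{(y,s)}\e^{\theta\cdot s}$.

The averaged matrix
$\overline\bbL_{yz}=\sum_s\rho_y(s)\,\bbL^S_{(y,s),(z,s)}$ is the matrix
$\bbL(t)$ of the graph $\cY$ with the rates
\[
 \chi_{yz}(\theta)\,
 \frac{\mathbb E\,[\hat w_y(\theta_{\mathbf s})\,
 \hat a_{yz}(\theta_{\mathbf s})]}
 {\mathbb E\,[\hat w_y(\theta_{\mathbf s})]} .
\]
Here the components $\mathbf s_i$ are independent and binomially distributed
with parameters $S$ and $\sigma(\theta)_i$. By Bernstein's approximation
theorem, these rates converge to $a^\circ_{yz}(\theta)$ uniformly on $\Theta$
as $S\to\infty$. In view of \eqref{eq:SCGF}, we can fix $S$ such that the
Perron eigenvalue $\overline G$ of $\overline\bbL$ satisfies
$|2\overline G-\Lambda^\circ(\theta,\xi)|\le\delta$.

Let $\bar u>0$ be the normalized Perron vector of $\overline\bbL$, regarded
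as a function of $(y,s)$. The function $\overline G\bar u-\bbL^S\bar u$ has
mean zero under each $\rho_y$. Hence it equals $\bbL^Fu'$ for a unique $u'$
with mean zero under each $\rho_y$. Both $\bar u$ and $u'$ are continuous in
$(\theta,\xi)$, and
\[
 (\Omega\bbL^F+\bbL^S)(\bar u+u'/\Omega)=\overline G\bar u+\bbL^Su'/\Omega .
\]
For any positive vector $u$, the Perron eigenvalue of such a matrix $\bbL$
lies between the smallest and the largest of the ratios $(\bbL u)_i/u_i$
(Collatz--Wielandt). Thus $\Lambda(\theta,\xi)=2\overline G+O(1/\Omega)$,
uniformly in $(\theta,\xi)$. For large $\Omega$, estimate \eqref{eq:5delta}
yields the accuracy $7\delta$.
\end{proof}

\subsection{Current fluctuations of Markov processes}

The \emph{current} of a Markov network up to time $T$ is the sum of the
labels $g_{yz}$ over all jumps. The function $G$ from \eqref{eq:SCGF} is its
scaled cumulant generating function, and $G^*$ is the large-deviation rate
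function of the time-averaged current \cite{LS99}. The mean current is
$v=\D\Lambda(f)$, the asymptotic covariance is $2\D^2\Lambda(f)$, and the
entropy production rate is $f\cdot v$. This explains why \eqref{eq:TUR} is
the uncertainty relation. The next result lists all constraints on $G$ that
depend only on the affinity and are closed under limits.

\begin{thm}[Closure of current statistics]\label{thm:currents}
Let $f\in\R^n$. A function $G:\R^n\to\R$ is a pointwise limit of scaled
cumulant generating functions of Markov networks with affinity $f$ if and
only if
\[
 G(t)=\tfrac12\big(\Psi(f+2t)-\Psi(f)\big)\quad\text{with $\Psi$ admissible.}
\]
The corresponding rate functions $\mathcal I=G^*$ are exactly the convex,
lower semicontinuous, superlinear functions with $\min\mathcal I=0$ such
that, for all $v$,
\[
 \mathcal I(-v)=\mathcal I(v)+f\cdot v\qquad\text{and}\qquad
 s\mapsto\mathcal I(\sqrt s\,v)+\mathcal I(-\sqrt s\,v)\ \text{ is concave}.
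\]
\end{thm}

\begin{proof}
By \eqref{eq:SCGF} and Lemma~\ref{le:cell}(c), each network has this form
with $\Psi=\Lambda-\Lambda(0)$, and admissibility passes to the limit. For
the converse, apply Theorem~\ref{thm:enzyme} with $\Psi$ independent of
$\theta$ and evaluate at $\theta=(0,f)$.

The rate function is $\mathcal I(v)=\frac12(\Psi^*(v)+\Psi(f)-f\cdot v)$,
which has the stated properties by Lemma~\ref{le:adm}(a). Conversely, given
such an $\mathcal I$, put $R(v)=\mathcal I(v)+\mathcal I(-v)-2\mathcal I(0)$.
Then $\Psi=R^*$ is admissible, $2\mathcal I(v)=R(v)+2\mathcal I(0)-f\cdot v$,
and $\min\mathcal I=0$ gives $2\mathcal I(0)=\Psi(f)$.
\end{proof}

\section{EDP-convergence and the closure theorem}\label{se:main}

\subsection{Main theorem}

\begin{thm}[Closure of the chemical gradient systems]\label{thm:main}
For a macroscopic gradient system $(U,\sE,\sR)$ the following are equivalent.
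\begin{itemize}
\item[(i)] It is the EDP-limit of a sequence of chemical gradient systems.
\item[(ii)] The energy $\sE$ is convex, and $\sR^*(q,\cdot)$ is admissible
 for every $q\in U$. In other words, \eqref{eq:conditions} holds.
\item[(iii)] It is the EDP-limit with tilting of a sequence of elementary
 chemical gradient systems.
\end{itemize}
The sequence in \textup{(iii)} can be chosen with two further properties.
\begin{itemize}
\item[(1)] If the curves $M_kc_k$ take values in a compact subset of $U$ and
 $\sup_k\fD^\eta_k(c_k)<\infty$, then a subsequence of $(M_kc_k)$ converges
 uniformly.
\item[(2)] The recovery sequences in \textup{(D)} can be chosen positive and
 such that $\cE_k(c_k(t))\to\sE(q(t))$ uniformly in $t$.
\end{itemize}
\end{thm}

\begin{cor}[Convergence of solutions]\label{cor:sol}
Assume \textup{(ii)} and consider the sequence constructed below for
\textup{(iii)}. Let $c_k$ solve \eqref{eq:RRE} for the $k$th network, with
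positive initial data in $\bC_k$ such that $M_kc_k(0)\to q_0\in U$ and
$\cE_k(c_k(0))\to\sE(q_0)$. Let $K\subset U$ be a compact neighbourhood of
$q_0$, and let $T_k$ be the minimum of $T$ and the first time at which
$M_kc_k$ reaches $\partial K$.

Then, along a subsequence, $T_k\to T_*>0$ and the curves
$M_kc_k(\min\{t,T_k\})$ converge uniformly to a curve $q$ that solves
\eqref{eq:GF} on $[0,T_*]$. Either $T_*=T$ or $q(T_*)\in\partial K$. In
particular, if solutions of \eqref{eq:GF} starting at $q_0$ are unique and
one exists on $[0,T]$, then $M_kc_k$ converges to it uniformly on $[0,T]$.
\end{cor}

The implication (iii)$\Rightarrow$(i) is trivial. We prove
(i)$\Rightarrow$(ii) in Section~\ref{su:nec} and the remaining statements in
Sections~\ref{su:network} to~\ref{su:recovery}.

\subsection{Examples of limit gradient structures}

\begin{exam}
Let $\sE$ be any convex $\mathrm C^1$ energy.

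(a) The potential $\sR^*(q,\xi)=\frac12\xi\cdot\mathbb K(q)\xi$ is admissible
for every continuous, symmetric, positive semidefinite $\mathbb K$. Thus
every Onsager system $\dot q=-\mathbb K(q)\D\sE(q)$ is a limit of elementary
networks, together with its gradient structure.

(b) Let $\|\cdot\|$ be a norm and $1<p<\infty$. Then $\sR(v)=\|v\|^p/p$
occurs as a limit if and only if $p\le2$.

(c) The viscoplastic potential $\sR(v)=\|v\|+\frac\nu2|v|^2$ with $\nu>0$
occurs as a limit. All states with $\|\D\sE(q)\|_*\le1$ are then stationary,
although every approximating network has a single positive equilibrium in
$\bC_k$.

(d) The potentials $\sum_{i<j}a_{ij}(c)\Psi_{ij}(\xi_i-\xi_j)$ of
\cite[Sec.~4.2]{MS20} are admissible whenever each $\Psi_{ij}$ is even and
$\Psi_{ij}'(z)/z$ is nondecreasing for $z>0$. So one master equation carries
infinitely many gradient structures that arise from cosh structures by
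EDP-convergence with tilting. This is compatible with the characterization of
the cosh structure in \cite[Prop.~4.1]{MS20}, where the effect of a tilt on
the macroscopic rates is prescribed in advance.
\end{exam}

\begin{rem}
(a) Bimolecular reactions cannot be avoided. For linear networks $\fD_k$ is
convex, because $\cS_k$ is convex and $\cR_k$ is jointly convex
\cite[Prop.~5.2]{MS20}. Then $\fD_\eff$ is convex, and constant curves show
that $q\mapsto\sR^*(q,-\D\sE(q))$ is convex. This fails for $U=\R$,
$\sE(q)=q$ and $\sR^*(q,\xi)=(2+\sin q)\xi^2$, which satisfy (ii).

(b) Effective potentials often depend on the tilt \cite{MMP21,PS23}. The
construction below applies without change to a continuous family
$\sR^*(q,\eta,\cdot)$ of admissible potentials, because $\Psi$ in
Theorem~\ref{thm:enzyme} may depend on $\eta$. Hence every continuous
dependence on the tilt occurs as well.
\end{rem}

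\subsection{Necessity of the conditions}\label{su:nec}

\begin{proof}[Proof of \textup{(i)$\Rightarrow$(ii)}]
The sets $\bC_k$ and the energies $\cE_k$ are convex, and $M_k$ is affine.
Applying the liminf estimate in (E) to convex combinations of two recovery
sequences shows that $\sE$ is convex.

Fix $q_0\in U$ and $\xi_0\in\R^n$, and put $\Psi=\sR^*(q_0,\cdot)$. The map
$q\mapsto\partial_\xi\sR^*(q,\xi_0)$ is locally bounded, has a closed graph,
and has nonempty convex values. By the existence theorem for such inclusions
\cite[Ch.~2, Sec.~1]{AC84}, there is a Lipschitz curve with $q(0)=q_0$ and
$\dot q\in\partial_\xi\sR^*(q,\xi_0)$ on $[0,\tau]$ for all small $\tau$.
Along this curve, $\sL(q,\dot q)=\xi_0\cdot\dot q-\sB(q,\xi_0)$. Let $c_k$ be
a recovery sequence on $[0,\tau]$, and set
\[
 \Phi_k(\lambda)=\frac1\tau\int_0^\tau
 \big(\cR_k(c_k,\lambda\dot c_k)+\cS_k(c_k)\big)\dd t .
\]
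Since $\cR_k^*(c,\cdot)$ is admissible, $\Phi_k$ is nonnegative, even, and
concave in $\lambda^2$. For large $k$ we have $\Phi_k(1)<\infty$, so there is
$A_k\in[0,2\Phi_k(1)]$ with
\[
 \Phi_k(\lambda)\le\Phi_k(1)+\tfrac12A_k(\lambda^2-1)
 \qquad\text{for all }\lambda\in\R .
\]
Let $A_\tau$ be an accumulation point of $(A_k)$.

For $\lambda\ne0$, the number $\tau\Phi_k(\lambda)/|\lambda|$ is the value of
$\fD_k$ on a curve defined on $[0,\tau/|\lambda|]$. This curve is
$c_k(\lambda t)$ if $\lambda>0$ and $c_k(\tau+\lambda t)$ if $\lambda<0$. The
liminf estimate in (D) therefore gives, for every $\xi$,
\[
 \frac1\tau\int_0^\tau\big(\lambda\,\xi\cdot\dot q-\sB(q,\xi)\big)\dd t
 \le\frac1\tau\int_0^\tau\big(\xi_0\cdot\dot q-\sB(q,\xi_0)\big)\dd t
 +\tfrac12A_\tau(\lambda^2-1).
\]
As $\tau\to0$, both $A_\tau$ and $(q(\tau)-q_0)/\tau$ stay bounded. Along a
subsequence they converge to some $A$ and $v$, and we obtain
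\begin{equation}\label{eq:star}
 \lambda\,v\cdot\xi-\Psi(\xi)\le v\cdot\xi_0-\Psi(\xi_0)
 +\tfrac12A(\lambda^2-1)\qquad\text{for all }\xi,\lambda .
\end{equation}
Taking $\xi=\xi_0$ and $\lambda$ near $1$ forces $A=v\cdot\xi_0$. With this
value, \eqref{eq:star} is \eqref{eq:adm}.
\end{proof}

The second part of this proof uses only affine changes of time in recovery
sequences. It therefore also covers versions of (D) with an $\mathrm L^p$
topology or with a bound on the energies.

\subsection{Construction of the fast-slow network}\label{su:network}

\begin{prop}[A network of given accuracy]\label{pr:network}
Assume \textup{(ii)}. Let $K\subset U$ be compact and convex, and let
$B,\delta>0$. There is an elementary chemical gradient system such that the
following holds for all $|\eta|\le B$, with $\bC_K=\{c\in\bC:Mc\in K\}$.
\begin{itemize}
\item[(N1)] $\cE(c)\ge\sE(Mc)-\delta$ on $\bC_K$.
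\item[(N2)] For every $|\xi|\le B$ there is a function $\varphi$, smooth near
 $\bC_K$, such that
 \[
  |\varphi(c)-\xi\cdot Mc|\le\delta\quad\text{and}\quad
  \cB^\eta(c,\D\varphi(c))\le\sB^\eta(Mc,\xi)+\delta\qquad\text{on }\bC_K .
 \]
\item[(N3)] For every $T>0$ and every $q:[0,T]\to K$ with Lipschitz constant
 at most $B$ there is a smooth positive curve $c:[0,T]\to\bC$ with
 \[
  \sup_t|Mc-q|\le\delta,\qquad\sup_t|\cE(c)-\sE(q)|\le\delta,\qquad
  \fD^\eta(c)\le\fD^\eta_\eff(q)+\delta T .
 \]
\end{itemize}
\end{prop}

\begin{proof}
It suffices to prove the statement with a fixed multiple of $\delta$.

\step{Step 1. Reductions.}
Let $B_0=B+\max_K|\D\sE|$ and replace $\sR^*$ by the admissible potential
$\sR^*+\delta|\xi|^2/B_0^2$. For $q\in K$ and $|\xi|,|\eta|\le B$, this
raises $\sB^\eta(q,\xi)$ and $\sL^\eta(q,\cdot)$ by at most $\delta$. We may
thus assume $\sR^*\ge\delta|\xi|^2/B_0^2$. Then $\sR$ is finite and
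continuous.

In (N3), extend $q$ by constants and let $q_h=\rho_h*q$ be its mollification
at scale $h$. Then $q_h$ has values in $K$, and $|q_h-q|\le Bh$,
$|\dot q_h|\le B$ and $|\ddot q_h|\le CB/h$. Jensen's inequality and the
uniform continuity of $\sR$ on $K\times\{|v|\le B\}$ give
\[
 \sR(q_h,\dot q_h)\le\rho_h*\sR(q,\dot q)+o(1)\qquad\text{as }h\to0,
\]
uniformly in $t$ and $q$. The function $\sR(q,\dot q)$ vanishes outside
$[0,T]$, and the slope term and $\sE$ are uniformly continuous on $K$. So it
suffices to prove (N3) for smooth curves with $|\dot q|\le B$ and
$|\ddot q|\le B_2$, where $B_2$ does not depend on $q$, $T$ or $\eta$.

Finally, $M$ may be affine, so after a translation we have
$K\subset(0,\ell)^n$ for some $\ell\in\N$.

\step{Step 2. A buffer that produces the energy.}
Let $\widetilde\sE:\R^n\to\R$ be convex and equal to $\sE$ near $K$; for
instance, take the supremum of the tangent planes over a compact
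neighbourhood of $K$. For $N\in\N$ and $j\in\{0,\dots,N\ell\}^n$ put
$\omega_j=\exp(-N\widetilde\sE(j/N))$ and
\[
 F(\mu)=\frac1N\sum_{i=1}^n\e^{\mu_i}
 +\frac1N\log\sum_j\omega_j\e^{j\cdot\mu},\qquad\widehat\sE=F^*.
\]
We have $\D^2F>0$, and $F(\mu)-\mu\cdot q$ is coercive for $q>0$. Hence $\D F$
is a diffeomorphism from $\R^n$ onto $(0,\infty)^n$ with inverse
$\D\widehat\sE$.

As $N\to\infty$, $F$ converges locally uniformly to
$\max_{q\in[0,\ell]^n}(\mu\cdot q-\widetilde\sE(q))$. By the continuity of
the Legendre transform \cite[Thms.~11.34 and~7.17]{RW98}, $\widehat\sE$
converges to $\widetilde\sE$ locally uniformly in $(0,\ell)^n$. For
differentiable convex functions this implies locally uniform convergence of
the gradients \cite[Thm.~25.7]{Roc70}. We fix $N$ such that, for $q\in K$ and
$|\eta|\le B$,
\begin{equation}\label{eq:Ehat}
 |\widehat\sE(q)-\sE(q)|\le\delta,\qquad
 \big|\sR^*(q,\eta-\D\widehat\sE(q))-\sR^*(q,\eta-\D\sE(q))\big|\le\delta .
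\end{equation}

For $x\in[0,\infty)^n$ and $b_j\ge0$ with $\sum_jb_j=1/N$, set
\[
 Q(x,b)=x+\sum_jj\,b_j,\qquad
 E_0(x,b)=\sum_i\big(x_i\log(Nx_i)-x_i\big)+\sum_jb_j\log\frac{Nb_j}{\omega_j}.
\]
The Fenchel and Gibbs inequalities give $E_0(x,b)\ge\mu\cdot Q(x,b)-F(\mu)$,
with equality at
\begin{equation}\label{eq:buffereq}
 x_i(\mu)=\frac{\e^{\mu_i}}N,\qquad
 b_j(\mu)=\frac{\omega_j\e^{j\cdot\mu}}{N\sum_{j'}\omega_{j'}\e^{j'\cdot\mu}} .
\end{equation}
At these points $Q=\D F(\mu)$. Thus $E_0\ge\widehat\sE\circ Q$, with equality
at the points \eqref{eq:buffereq}.

\step{Step 3. The enzyme.}
Choose $B_1\ge B$ such that $\sR^*(q,\xi)\ge B|\xi|+4\delta$ for $q\in K$ and
$|\xi|=B_1$. Put $\theta(q,\eta)=(\D\widehat\sE(q),\eta)$, and let $\Theta$
be a cube that contains these points for all $q\in K$ and $|\eta|\le B$. Let
$\Pi_K$ be the nearest-point projection onto $K$. We apply
Theorem~\ref{thm:enzyme} to $\Psi((\mu,\eta),\xi)=\sR^*(\Pi_K\D F(\mu),\xi)$.
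Together with \eqref{eq:Ehat}, it provides a full enzyme with
\begin{equation}\label{eq:LambdaB}
 \big|\Lambda(\theta(q,\eta),\xi)-\sB^\eta(q,\xi)\big|\le2\delta
 \qquad\text{for }q\in K,\ |\eta|\le B,\ |\xi|\le B_1 .
\end{equation}

\step{Step 4. The network.}
Let $\eps>0$. The species are the solvent, the monomers, the buffer molecules
$Z_j$ and the enzyme states:
\[
\begin{array}{l|cccc}
 \text{species}&X_0&X_i&Z_j&Y_y\\ \hline
 \text{concentration}&x_0&x_i&b_j&\eps p_y\\
 \text{detailed-balance weight}&1/\eps&1/N&\omega_j&\eps w_y\\
 \text{mass}&1&1&1+|j|_1&1+|m_y|_1
\end{array}
\]
The buffer reactions are $Z_j+X_i\rightleftharpoons Z_{j+e_i}$, with
$\kappa_r=1/\eps$. The edges of the enzyme give reactions with $\kappa_r$
equal to $\kappa_{yz}/\eps$ for isomerizations, $\sqrt N\kappa_{yz}/\eps$ for
bindings, and $\kappa_{yz}/\sqrt\eps$ for conversions. This network is
elementary. The coarse-graining map counts all monomers:
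\[
 Mc=Q(x,b)+\eps\sum_ym_yp_y .
\]
Hence $M\gamma^r=0$ for buffer reactions, and $M\gamma^r=g_{yz}$ for the
reaction from $Y_y$ to $Y_z$. The state space is
\[
 \bC=\Big\{c\ge0:\ \sum_jb_j=1/N,\quad\sum_yp_y=1,\quad
 x_0+\one\cdot Mc=1/\eps\Big\}.
\]
We record two facts.
\begin{itemize}
\item[(S1)] The map $J\mapsto\sum_{\{y,z\}}J_{yz}\,(g_{yz},\,e_z-e_y)$ is
 onto $\R^n\times\{u\in\R^\cY:\sum_yu_y=0\}$. This holds because the enzyme
 is connected and full.
\item[(S2)] The buffer reaction vectors span the space of tangent vectors of
 $\bC$ that lie in $\ker M$ and have no enzyme component. Indeed, such a
 vector is determined by its $b$-component, and the lattice
 $\{0,\dots,N\ell\}^n$ is connected.
\end{itemize}
In particular, $\bC$ is a single stoichiometric class.

The rates of the reaction from $Y_y$ to $Y_z$ are $j^+=a^c_{yz}p_y$ and
$j^-=a^c_{zy}p_z$. Here $a^c$ is obtained from \eqref{eq:rates} by replacing
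$\e^{\mu_i}$ with $Nx_i$ and multiplying the forward conversion rates by
$\eps x_0$. The buffer contributes $\eps^{-1}S_0(x,b)$ to $\cS^\eta$. The
function $S_0\ge0$ is continuous, does not depend on $\eps$ or $\eta$, and
vanishes exactly when
\begin{equation}\label{eq:S0}
 b_{j+e_i}/\omega_{j+e_i}=Nx_i\,b_j/\omega_j
 \qquad\text{for all buffer reactions}.
\end{equation}

From now on, the $O$-terms refer to $\eps\to0$ with all previous choices
fixed. They are uniform in $\eta$, $\xi$ and the states and curves under
consideration. If $Mc$ is bounded, then $\eps x_0=1+O(\eps)$, so the solvent
has energy $\eps^{-1}\LB(\eps x_0)=O(\eps)$. The enzyme also has energy
$O(\eps)$. With a suitable additive constant we get
\begin{equation}\label{eq:energy}
 \cE(c)=E_0(x,b)+O(\eps)\ge\widehat\sE(Q(x,b))+O(\eps).
\end{equation}
Since $Q(x,b)=Mc+O(\eps)$, this and \eqref{eq:Ehat} prove (N1) for small
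$\eps$.

\step{Step 5. Proof of (N2).}
With $\zeta=\zeta(\theta(Mc,\eta),\xi)$ we define
\[
 \varphi(c)=\xi\cdot Mc+\eps\sum_y\zeta_y\,p_y=\xi\cdot Mc+O(\eps).
\]
For buffer reactions we have $\gamma^r\cdot\D\varphi=0$. For the reaction
from $Y_y$ to $Y_z$ we have
$\gamma^r\cdot\D\varphi=g_{yz}\cdot\xi'+\zeta_z-\zeta_y$, where
$\xi'=\xi+O(\eps)$ accounts for the dependence of $\zeta$ on $Mc$. Comparing
\eqref{eq:Bfun} and \eqref{eq:H}, we find
\begin{equation}\label{eq:Bsplit}
 \cB^\eta(c,\D\varphi(c))=H(a^c;p,\xi',\zeta)-\eps^{-1}S_0(x,b).
\end{equation}

Suppose that this exceeds $\sB^\eta(Mc,\xi)+3\delta$ along a sequence
$\eps\to0$, for some $c\in\bC_K$ and $|\eta|,|\xi|\le B$ depending on $\eps$.
Along a subsequence, $(x,b,p,\eta,\xi)$ converges, and we use the same
letters for the limit. Then $Mc\to q:=Q(x,b)\in K$. The term $H$ in
\eqref{eq:Bsplit} stays bounded, so $S_0(x,b)=0$.

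By \eqref{eq:S0}, $x_i=0$ would imply $q_i=0$, which is excluded by
$K\subset(0,\ell)^n$. Hence $(x,b)$ has the form \eqref{eq:buffereq} with
$\mu=\D\widehat\sE(q)$, and the rates $a^c$ converge to $a(\theta(q,\eta))$.
By Lemma~\ref{le:cell}(a) and \eqref{eq:LambdaB}, the limit of the term $H$
is at most $\Lambda(\theta(q,\eta),\xi)\le\sB^\eta(q,\xi)+2\delta$. This
contradiction proves (N2) for small $\eps$.

\step{Step 6. Proof of (N3).}
Let $q$ be smooth with $|\dot q|\le B$ and $|\ddot q|\le B_2$, and put
$\theta(t)=\theta(q(t),\eta)$. Let $\xi(t)$ maximize the strongly concave
function
\[
 \xi\mapsto\xi\cdot\dot q(t)-\Lambda(\theta(t),\xi)-\tfrac12\sqrt\eps\,|\xi|^2 .
\]
By \eqref{eq:LambdaB} and the choice of $B_1$, this function is smaller on
the sphere $|\xi|=B_1$ than at $0$. Thus $|\xi(t)|\le B_1$ and
\begin{equation}\label{eq:xi}
 \D_\xi\Lambda(\theta,\xi)+\sqrt\eps\,\xi=\dot q .
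\end{equation}
Since $\D^2_\xi\Lambda\ge0$, the implicit function theorem shows that $\xi$
is smooth with $\dot\xi=O(\eps^{-1/2})$.

We define $c(t)$ as follows. Take $(x,b)$ from \eqref{eq:buffereq} with
$\mu=\D\widehat\sE(q(t))$, take $p=p(\theta(t),\xi(t))$, and set
$x_0=1/\eps-\one\cdot Mc$. Then $x$, $b$ and $p$ are bounded below by a
positive constant, $\dot x$ and $\dot b$ are bounded, and
$\eps\dot p=O(\sqrt\eps)$. Moreover, $Mc=q+O(\eps)$, and
$\cE(c)=\widehat\sE(q)+O(\eps)$ by \eqref{eq:energy} and Step~2. It remains
to estimate the dissipation.

Let $J$ be the fluxes of Lemma~\ref{le:cell}(b) at $(\theta(t),\xi(t))$. By
\eqref{eq:xi}, their image under the map in (S1) is
$(\dot q-\sqrt\eps\,\xi,\,0)=(M\dot c,\,\eps\dot p)+O(\sqrt\eps)$. Hence
there are fluxes $\widetilde J=J+O(\sqrt\eps)$ whose image is exactly
$(M\dot c,\eps\dot p)$. By (S2), the difference between $\dot c$ and the
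velocity generated by $\widetilde J$ is generated by bounded buffer fluxes.

We insert these fluxes into \eqref{eq:flux}. For the buffer reactions,
$(j_r^+j_r^-)^{1/2}$ is bounded below by a multiple of $1/\eps$, so they
contribute $O(\eps)$. Also $S_0(x,b)=0$ and $a^c=a(\theta)+O(\eps)$. Using
\eqref{eq:cellcost}, \eqref{eq:xi} and \eqref{eq:LambdaB}, we conclude
\begin{align*}
 \cR(c,\dot c)+\cS^\eta(c)
 &\le\xi\cdot\D_\xi\Lambda(\theta,\xi)-\Lambda(\theta,\xi)+O(\sqrt\eps)\\
 &\le\xi\cdot\dot q-\sB^\eta(q,\xi)+2\delta+O(\sqrt\eps)
 \le\sL^\eta(q,\dot q)+3\delta
\end{align*}
for small $\eps$. Integration over $[0,T]$ gives (N3).
\end{proof}

For the rest of the paper we assume (ii). We fix compact convex sets
$K_1\subset K_2\subset\cdots\subset U$ whose interiors exhaust $U$, and we
let $(\bC_k,\cE_k,\cR_k,M_k)$ be the system of Proposition~\ref{pr:network}
for $K=K_k$, $B=k$ and $\delta=1/k$.

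\subsection{Compactness and the liminf estimate}\label{su:liminf}

The liminf estimate in (E) follows at once from (N1). Now let $c_k$ be
absolutely continuous curves such that $q_k=M_kc_k$ takes values in a compact
set $K\subset U$. For the function $\varphi$ from (N2), the Fenchel
inequality gives
\[
 \tfrac{\mathrm d}{\mathrm dt}\varphi(c_k)
 \le\cR_k(c_k,\dot c_k)+\cS_k^\eta(c_k)+\cB_k^\eta(c_k,\D\varphi(c_k)).
\]
If $K\subset K_k$ and $|\xi|,|\eta|\le k$, integration over $[t_1,t_2]$
yields
\begin{equation}\label{eq:basic}
 \xi\cdot\big(q_k(t_2)-q_k(t_1)\big)-\int_{t_1}^{t_2}\sB^\eta(q_k,\xi)\dd t
 \le\fD^\eta_k\big(c_k|_{[t_1,t_2]}\big)+\frac{2+T}k .
\end{equation}

\step{Step 1. Compactness.}
Suppose $\fD^\eta_k(c_k)\le C$. Given $r>0$, take $|\xi|=r$ in the direction
of the increment. For all large $k$ we get
\begin{equation}\label{eq:equi}
 |q_k(t_2)-q_k(t_1)|\le\frac{C+2+T}r+C_r\,|t_2-t_1|,
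\end{equation}
where $C_r$ depends only on $r$, $K$ and $\sR^*$. Since each of the finitely
many remaining curves is continuous, the sequence $(q_k)$ is equicontinuous.
The Arzel\`a--Ascoli theorem gives property (1) of Theorem~\ref{thm:main}.

\step{Step 2. The liminf estimate in (D).}
Let $q_k\to q\in\mathrm C([0,T];U)$ uniformly, and assume
$D:=\liminf\fD^\eta_k(c_k)<\infty$. Let $\xi(\cdot)$ be a step function with
values $\xi_l$ on the intervals $(t_{l-1},t_l)$ of a partition. We sum
\eqref{eq:basic} over $l$ and let $k\to\infty$:
\begin{equation}\label{eq:steps}
 \sum_l\xi_l\cdot\big(q(t_l)-q(t_{l-1})\big)
 -\int_0^T\sB^\eta(q,\xi)\dd t\le D .
\end{equation}
On a selection of the intervals take $|\xi_l|=r$ in the direction of the
increment, and on the others take $\xi_l=0$. Since $\sB^\eta(q,0)\le0$, the
sums over the selected intervals satisfy
\[
 \sum|q(t_l)-q(t_{l-1})|\le D/r+C_r\sum(t_l-t_{l-1}).
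\]
As $r$ is arbitrary, $q$ is absolutely continuous.

Now \eqref{eq:steps} reads $\int_0^T(\xi\cdot\dot q-\sB^\eta(q,\xi))\dd t\le
D$. By dominated convergence this extends to all bounded measurable
$\xi(\cdot)$. Let $\xi^1=0,\xi^2,\xi^3,\dots$ be dense in $\R^n$. Choosing at
each time the best of the first $m$ points gives
\[
 \int_0^T\max_{i\le m}\big(\xi^i\cdot\dot q-\sB^\eta(q,\xi^i)\big)\dd t\le D .
\]
Monotone convergence yields $\fD^\eta_\eff(q)\le D$.

\subsection{Recovery sequences and convergence of solutions}
\label{su:recovery}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $q\in\mathrm C([0,T];U)$. We first find Lipschitz curves $q^m$ in $U$
with $q^m\to q$ uniformly and
$\limsup_m\fD^\eta_\eff(q^m)\le\fD^\eta_\eff(q)$. If
$\fD^\eta_\eff(q)=\infty$, piecewise affine interpolants will do. Otherwise
put
\[
 \sigma_m(t)=\int_0^t\max\{1,|\dot q(s)|/m\}\dd s,\qquad
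 q^m=q\circ\sigma_m^{-1}\ \text{ on }[0,T].
\]
Then $|\dot q^m|\le m$. Since $0\le\sigma_m(t)-t\le\|\dot q\|_{\mathrm L^1}/m$,
we have $q^m\to q$ uniformly, and so the slope terms converge. Convexity and
$\sR(q,0)=0$ give
\[
 \int_0^T\sR(q^m,\dot q^m)\dd t
 \le\int_0^T\sR(q,\dot q/\dot\sigma_m)\,\dot\sigma_m\dd t
 \le\int_0^T\sR(q,\dot q)\dd t .
\]

Now let $m(k)\to\infty$ so slowly that, for large $k$, the curve $q^{m(k)}$
has values in $K_k$ and Lipschitz constant at most $k$. Let $c_k$ be the
curve given by (N3) for $q^{m(k)}$. Then $M_kc_k\to q$ and
$\cE_k(c_k)\to\sE(q)$ uniformly, and
$\limsup\fD^\eta_k(c_k)\le\fD^\eta_\eff(q)$. Together with
Section~\ref{su:liminf}, this proves (D) for every $\eta$ and property (2).
Constant curves $q$ provide the recovery sequences in (E).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sol}]
Solutions of \eqref{eq:RRE} with positive initial data are global and remain
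positive. They satisfy the energy-dissipation balance
$\cE_k(c_k(t))+\fD_k(c_k|_{[0,t]})=\cE_k(c_k(0))$. By (N1), the dissipation
on $[0,T_k]$ is bounded. Estimate \eqref{eq:equi} shows that the stopped
curves are equicontinuous. This gives the convergent subsequence, $T_*>0$,
and the alternative for $T_*$.

For $t<T_*$, the liminf estimates yield
$\sE(q(t))+\fD_\eff(q|_{[0,t]})\le\sE(q_0)$. By the chain rule this means
\[
 \int_0^t\big(\sR(q,\dot q)+\sR^*(q,-\D\sE(q))+\D\sE(q)\cdot\dot q\big)\dd s
 \le0 .
\]
The integrand is nonnegative and vanishes exactly where \eqref{eq:GF} holds.
The right-hand side of \eqref{eq:GF} is bounded on $K$, so $q$ is a Lipschitz
solution on $[0,T_*]$.

For the last statement, choose $K$ so that the unique solution stays in its
interior. Then every limit $q$ agrees with this solution and $T_*=T$. Uniform
convergence of the stopped curves forces $T_k=T$ for large $k$.
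\end{proof}

\appendix
\section{Properties of admissible potentials}\label{se:app}

\begin{proof}[Proof of Lemma~\ref{le:adm}]
(a)$\Rightarrow$(b). Take $v\in\partial\Psi(\xi_0)$, so that
$R(v)=v\cdot\xi_0-\Psi(\xi_0)<\infty$. By concavity and evenness there is
$A\in\R$ with $R(\lambda v)\le R(v)+\frac12A(\lambda^2-1)$ for all $\lambda$.
Since $R(\lambda v)\ge\lambda v\cdot\xi-\Psi(\xi)$, we obtain
\eqref{eq:star}. As noted there, this implies \eqref{eq:adm}.

(b)$\Rightarrow$(c). Taking $\xi=0$ and $\lambda=1$ in \eqref{eq:adm} shows
$\sigma:=v\cdot\xi_0\ge0$. If $\sigma>0$, put $h=v/\sqrt\sigma$ and
$\lambda=v\cdot\xi/\sigma$. If $\sigma=0$, put $h=0$ and $\lambda=0$. In both
cases
$\Psi(\xi)\ge\Psi(\xi_0)+\frac12(h\cdot\xi)^2-\frac12(h\cdot\xi_0)^2$, with
equality at $\xi_0$.

(c)$\Rightarrow$(a). All pairs $(h,\beta)$ of the family have $\beta\ge0$,
and $\frac12(h\cdot\xi)^2=\sup_t(t\,h\cdot\xi-t^2/2)$. Hence $\Psi$ is the
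Legendre transform of
\[
 \widetilde R(v)=\inf\Big\{\sum_l\vartheta_l\big(\tfrac12t_l^2+\beta_l\big):
 \ \sum_l\vartheta_lt_lh_l=v\Big\},
\]
where the infimum runs over finite convex combinations, pairs $(h_l,\beta_l)$
of the family, and $t_l\in\R$. This function is convex and nonnegative, and
it is finite exactly on a linear subspace. So it is lower semicontinuous, and
$R=\widetilde R$. Replacing $t_l$ by $\pm\sqrt s\,t_l$ shows that $R$ is even
and that $R(\sqrt s\,v)$ is an infimum of affine functions of $s>0$. Since
$R\ge0=R(0)$, concavity extends to $s=0$.

Now let $\Psi\in\mathrm C^2$. The inequality in (d) says that
\[
 \begin{pmatrix}\D^2\Psi(\xi)&-\D\Psi(\xi)\\
 -\D\Psi(\xi)^\top&\xi\cdot\D\Psi(\xi)\end{pmatrix}\ge0 .
\]
If (b) holds, the difference of the two sides of \eqref{eq:adm} is minimal at
$(\xi,\lambda)=(\xi_0,1)$, and its Hessian there is this matrix at $\xi_0$.
Evenness follows from (c).

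Conversely, assume (d). The matrix inequality then also holds for
$\Psi_\delta=\Psi+\frac\delta2|\xi|^2$. The function $R_\delta=\Psi_\delta^*$
is even and of class $\mathrm C^2$, with
$\D^2R_\delta(v)=\D^2\Psi_\delta(\xi)^{-1}$ at $v=\D\Psi_\delta(\xi)$. Taking
the Schur complement gives
$v\cdot\D^2R_\delta(v)v\le v\cdot\D R_\delta(v)$ for all $v$. This is the
concavity of $s\mapsto R_\delta(\sqrt s\,v)$. Since $R_\delta\uparrow R$ as
$\delta\downarrow0$, we obtain (a).
\end{proof}

\end{document}
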